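\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{problem}{Problem}[section]
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the positive square energy bound for claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ with adjacency eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$, put
\[s^+(G)=\sum_{\lambda_i>0}\lambda_i^2.\]
Akbari, Kumar, Mohar, Pragada and Zhang proved, with the help of a computer, that $s^+(G)\ge n$ whenever $G$ is connected, claw-free and has maximum degree at least $3$. We give a short, self-contained proof that can be checked by hand. It splits the graph into three parts at a triangle and evaluates one explicit positive semidefinite test matrix. It yields the stronger bound $s^+(G)\ge n+\frac{13}{72}$. We also shorten the proof of their theorem on graphs with diameter $2$.
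\end{abstract}

\noindent
\textbf{Keywords:} Positive square energy, Claw-free graph, Line graph, Positive semidefinite matrix.

\noindent
\textbf{MSC:} 05C50, 05C76

\section{Introduction}

All graphs in this paper are finite and simple. A graph $G$ has order $n$, size $m$, maximum degree $\Delta(G)$ and adjacency matrix $A(G)=[a_{uv}]$, whose eigenvalues are $\lambda_1\ge\cdots\ge\lambda_n$. The \emph{positive} and \emph{negative square energies} of $G$ are
\[s^+(G)=\sum_{\lambda_i>0}\lambda_i^2,\qquad s^-(G)=\sum_{\lambda_i<0}\lambda_i^2,\]
and we use the same notation for real symmetric matrices. A graph is \emph{claw-free} if no vertex has three pairwise non-adjacent neighbours. Every line graph has this property.

Elphick, Farber, Goldberg and Wocjan \cite{EFGW} conjectured that both square energies of a connected graph are at least $n-1$. Linear lower bounds appeared in \cite{AKMP,Zhang}, and the conjecture was recently proved by Liu, Tang and Zhang \cite{LTZ}. Akbari, Kumar, Mohar, Pragada and Zhang had meanwhile proposed a refinement.

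\begin{conjecture}[\cite{AKMPZ}]\label{conj:strong}
Every connected graph $G$ with $m\ge n+1$ satisfies $s^+(G)\ge n$.
\end{conjecture}

Their main theorem \cite[Theorem 1.1]{AKMPZ} states that $s^+(G)\ge n$ for connected claw-free graphs with $\Delta(G)\ge3$. Its proof has two stages. The first treats a triangle with pendant paths, using a Gluing lemma, trigonometric estimates for paths, and a computer check of more than a thousand matrices. The second reduces the theorem to this family by a case analysis on the clique number, the maximum degree and the neighbourhoods, with numerical eigenvalue bounds for several small graphs.

Two later results cover parts of the theorem. Ning and Zeng \cite{NZ} determined the sign of $s^+(G)-n$ for all unicyclic graphs from the Sachs expansion and a Coulson-type integral. This can replace the first stage, but leaves the second. Akbari, Hu and Liu \cite{AHL1,AHL2}, building on \cite{LTZ}, proved $s^+(G)\ge n$ for connected graphs of minimum degree at least $2$ other than cycles. This does not apply to graphs with leaves.

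Here we replace both stages by one induction, which uses none of these results and gives slightly more.

\begin{theorem}\label{thm:main}
If $G$ is a connected claw-free graph of order $n$ that contains a triangle, then
\[s^+(G)\ge n+\frac{13}{72}.\]
In particular, $s^+(G)>n$ for every connected claw-free graph with $\Delta(G)\ge3$.
\end{theorem}

The second assertion follows from the first, because a vertex of degree at least $3$ in a claw-free graph lies in a triangle.

The idea is to split $G$ into three connected parts, one at each vertex of a triangle. The positive square energy of a part falls short of its order by at most $1$, so the triangle has to supply $3$. The test matrix of Section \ref{section:triangle} shows that it does, and Section \ref{section:claw-free} completes the proof. Apart from basic linear algebra, we need only the Ramsey number $R(3,3)=6$.

In Section \ref{section:diam}, which is not needed for Theorem \ref{thm:main}, we shorten the proof for the other class in which Conjecture \ref{conj:strong} was established in \cite{AKMPZ}.

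\begin{theorem}[\cite{AKMPZ}]\label{thm:diam}
Every graph $G$ of order $n$ and diameter $2$, other than $K_{1,n-1}$ and $C_5$, satisfies $s^+(G)\ge n$.
\end{theorem}

The bounds in \cite{AKMPZ} on $s^+$ for domination number $2$ and on $s^-$ for diameter $2$ are now contained in \cite{LTZ}, and we do not revisit them. Section \ref{section:open} contains open problems.

\section{Preliminaries}

The facts in this section are known, and we include their proofs. We abbreviate positive semidefinite to PSD. Separating the positive and negative eigenvalues of a real symmetric matrix $A$ gives $A=A^+-A^-$, where $A^+$ and $A^-$ are PSD and $A^+A^-=0$. For a symmetric matrix $Y$ indexed by $V(G)$, define
\[F_G(Y)=2\tr(A(G)Y)-\tr(Y^2)=\sum_{u,v\in V(G)}\big(2a_{uv}Y_{uv}-Y_{uv}^2\big),\]
where the sum is over ordered pairs. The first part of the next lemma is a form of the variational principle used by Zhang \cite{Zhang}; see also \cite[Lemma 2.3]{AHL2}. The second part is the super-additivity of \cite{AKMP,Zhang}.

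\begin{lemma}\label{lem:variational}
If $Y$ is PSD, then $s^+(G)\ge F_G(Y)$, with equality for $Y=A^+(G)$. Consequently, $s^+(G)\ge s^+(G[W])+s^+(G-W)$ for every $W\subseteq V(G)$.
\end{lemma}

\begin{proof}
Let $A=A(G)$. Since $\tr(A^-Y)\ge0$, we have
\[F_G(Y)\le2\tr(A^+Y)-\tr(Y^2)=s^+(G)-\tr\big((A^+-Y)^2\big)\le s^+(G),\]
with equality throughout for $Y=A^+$. For the second part, take $Y=A^+(G[W])\oplus A^+(G-W)$.
\end{proof}

We need one fact about paths and one about cycles. The exact value of $s^+(C_k)$ is given in \cite[Proposition 9.1]{AKMPZ}.

\begin{lemma}\label{lem:path-cycle}
The following hold.
\begin{enumerate}[$(i)$]
\item If $G$ is bipartite, then $A^+(G)_{uv}=\frac12$ for every edge $uv$, and $s^+(G)=m$.
\item If $k\ge4$, then $s^+(C_k)\ge k-\frac13$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $A=A(G)$, and let $D$ be the diagonal $\pm1$ matrix of a bipartition. Then $DAD=-A$, so $A^-=DA^+D$. For an edge $uv$, this gives $1=A^+_{uv}-A^-_{uv}=2A^+_{uv}$. Hence $s^+(G)=\tr(AA^+)=m$.

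$(ii)$ By $(i)$, we may assume $k=2h+1\ge5$. With $\theta=\pi/k$, the eigenvalues of $C_k$ are $2(-1)^j\cos j\theta$ for $|j|\le h$, and here $\cos j\theta>0$. Therefore
\[s^+(C_k)-k=\frac{s^+(C_k)-s^-(C_k)}2=\sum_{|j|\le h}(-1)^j(1+\cos2j\theta)=(-1)^h(1-\sec\theta),\]
as the cosine terms telescope after multiplication by $2\cos\theta$. Finally, $0<\sec\theta-1\le\sqrt5-2<\frac13$.
\end{proof}

For a non-empty set $R\subseteq V(G)$, an \emph{$R$-partition} is a partition $(V_r)_{r\in R}$ of $V(G)$ such that $r\in V_r$, the graph $G[V_r]$ is connected, and every vertex of $V_r\setminus\{r\}$ with a neighbour in $R$ is adjacent to $r$. A connected graph always has one: let each vertex outside $R$ point to a neighbour closer to $R$, and let $V_r$ consist of $r$ and the vertices whose pointers lead to $r$.

\section{Super-additivity across a triangle}\label{section:triangle}

Let $T=\{1,2,3\}$ be a triangle in a graph $G$, and let $(V_1,V_2,V_3)$ be a $T$-partition. Write $G_i=G[V_i]$ and $U_i=V_i\setminus\{i\}$, and let $N_i$ be the set of neighbours of $i$ in $G_i$. For $u\in U_i$, let $t_u$ be the number of neighbours of $u$ in $T$. Thus $t_u\in\{1,2,3\}$ if $u\in N_i$, and $t_u=0$ otherwise. Put
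\[B_i=A^+(G_i),\qquad d_i=(B_i)_{ii},\qquad p_u=(B_i)_{iu}\quad(u\in U_i).\]
The $(i,i)$ entry of the identity $A(G_i)B_i=B_i^2$ reads
\begin{equation}\label{eq:row}
r_i:=\sum_{u\in N_i}p_u=d_i^2+\sum_{u\in U_i}p_u^2.
\end{equation}

The test matrix $B_1\oplus B_2\oplus B_3$ gains nothing from the edges of $T$. To use these edges, we regard it as a Gram matrix and tilt the three vectors of $T$ towards each other. The closest earlier construction is \cite[Lemma 2.5]{AHL2}, where a test matrix is assembled from the positive parts of two graphs sharing a vertex. The numbers $d_i$ also appear in the Gluing lemma \cite[Lemma 3.2]{AKMPZ}.

\begin{lemma}[Triangle lemma]\label{lem:triangle}
If $|N_i|\le3$ for $i=1,2,3$, then
\[s^+(G)\ge\frac{32}9+\sum_{i=1}^3\big(s^+(G_i)+e_i\big),\qquad\text{where}\quad e_i=\sum_{u\in N_i}\Big(t_u-\frac54\Big)p_u.\]
\end{lemma}

\begin{proof}
Choose vectors $(x_u)_{u\in V(G)}$ with Gram matrix $B_1\oplus B_2\oplus B_3$. Since $d_i^2\le(B_i^2)_{ii}\le(A(G_i)^2)_{ii}=|N_i|$, we have $d_i<2$. So we can choose a further vector $z$, orthogonal to all $x_u$, with $\|z\|^2=\frac49-\frac1{16}(d_1+d_2+d_3)$. Let $Y$ be the Gram matrix of the vectors
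\[y_u=x_u\quad(u\notin T),\qquad y_i=x_i+\tfrac14(x_j+x_k)+z\quad(\{i,j,k\}=T).\]
By Lemma \ref{lem:variational}, $s^+(G)\ge F_G(Y)$. The entries of $Y$ between different sets $U_i$ vanish, so three kinds of pairs contribute to $F_G(Y)$.

\emph{Pairs inside $U_i$.} Here $Y$ agrees with $B_i$. By \eqref{eq:row}, the pairs involving $i$ contribute $4r_i-2(r_i-d_i^2)-d_i^2$ to $F_{G_i}(B_i)=s^+(G_i)$. Hence the pairs inside $U_i$ contribute
\begin{equation}\label{eq:inside}
s^+(G_i)-2r_i-d_i^2.
\end{equation}

\emph{Pairs between $T$ and $U_i$.} For $u\in U_i$, we have $Y_{iu}=p_u$ and $Y_{ju}=Y_{ku}=\frac14p_u$. Counting both orders, these pairs contribute
\begin{equation}\label{eq:between}
4\sum_{u\in N_i}\Big(1+\frac{t_u-1}4\Big)p_u-\frac94\sum_{u\in U_i}p_u^2=\sum_{u\in N_i}t_up_u+\frac34r_i+\frac94d_i^2.
\end{equation}
The sum of \eqref{eq:inside} and \eqref{eq:between} is $s^+(G_i)+e_i+\frac54d_i^2$.

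\emph{Pairs inside $T$.} With $c_i=\frac3{16}d_i$, we have $Y_{ii}=\frac49+5c_i$ and $Y_{ij}=\frac49+c_i+c_j$. These pairs contribute
\[6-\sum_i\Big(\frac49+5c_i\Big)^2-2\sum_{i<j}\Big(\frac59-c_i-c_j\Big)^2=\frac{32}9-25\sum_ic_i^2-2\sum_{i<j}(c_i+c_j)^2\ge\frac{32}9-33\sum_ic_i^2.\]
(The constant $\frac49$ was chosen so that the linear terms cancel.) Since $33c_i^2=\frac{297}{256}d_i^2\le\frac54d_i^2$, adding all the contributions proves the lemma.
\end{proof}

\section{Claw-free graphs}\label{section:claw-free}

As in \cite{AKMPZ}, we combine induction with super-additivity, and bound the degrees using $R(3,3)=6$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that the theorem holds for all graphs of order less than $n$.

Suppose first that $G$ has two vertex-disjoint triangles $T$ and $T'$. Take a $(T\cup T')$-partition and let $W=\bigcup_{r\in T}V_r$. Both $G[W]$ and $G-W$ are connected, claw-free and contain a triangle, so the induction hypothesis and Lemma \ref{lem:variational} give the result.

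Now suppose that $G$ has no two disjoint triangles. Then $\Delta(G)\le5$. Indeed, if a vertex $v$ has six neighbours, then no three of them are independent, so three of them form a triangle. Two of the other three are adjacent, and with $v$ they form a triangle disjoint from the first.

Take any triangle $T=\{1,2,3\}$ and any $T$-partition, with the notation of Section \ref{section:triangle}. Since $\Delta(G)\le5$, we have $|N_i|\le3$. We claim that, for each $i$,
\begin{equation}\label{eq:part}
s^+(G_i)+e_i\ge|V_i|-\frac98.
\end{equation}

\textbf{Case 1:} $G_i$ is a path, possibly a single vertex. ~ By Lemma \ref{lem:path-cycle}$(i)$, $s^+(G_i)=|V_i|-1$ and $p_u=\frac12$ for all $u\in N_i$. At most one $u\in N_i$ has $t_u=1$, since two such vertices and a vertex of $T\setminus\{i\}$ would be pairwise non-adjacent neighbours of $i$. Thus $e_i\ge-\frac18$, and \eqref{eq:part} holds.

\textbf{Case 2:} $G_i$ is not a path. ~ By \eqref{eq:row} and $|t_u-2|\le1$,
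\[e_i=\frac34r_i+\sum_{u\in N_i}(t_u-2)p_u\ge\sum_{u\in N_i}\Big(\frac34p_u^2-|p_u|\Big)\ge-\frac{|N_i|}3.\]
If $G_i$ contains a triangle, then $s^+(G_i)\ge|V_i|$ by induction, and $e_i\ge-1$. Otherwise $\Delta(G_i)\le2$, because $G_i$ is claw-free, and so $G_i$ is a cycle of length at least $4$. Then $s^+(G_i)\ge|V_i|-\frac13$ by Lemma \ref{lem:path-cycle}$(ii)$, and $e_i\ge-\frac23$. Either way, $s^+(G_i)+e_i\ge|V_i|-1$.

This proves \eqref{eq:part}, and Lemma \ref{lem:triangle} gives
\[s^+(G)\ge\frac{32}9+n-\frac{27}8=n+\frac{13}{72}.\qedhere\]
\end{proof}

\section{Graphs with diameter 2}\label{section:diam}

We begin with graphs that have a dominating vertex. In \cite[Theorem 5.1]{AKMPZ}, these are treated by induction, the $P_3$-removal lemma and an inertia argument. One quotient matrix is enough.

\begin{proposition}[\cite{AKMPZ}]\label{prop:dominating}
If $G$ is not a star and has a vertex $v$ adjacent to all other vertices, then $s^+(G)\ge n$.
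\end{proposition}

\begin{proof}
Let $L$ be the set of isolated vertices of $G-v$, and let $S\ne\emptyset$ be the set of its other vertices. The average degree $\mu$ of $G[S]$ is at least $1$. Let $Z$ have as columns the normalized indicator vectors of $\{v\}$, $S$ and $L$. Then
\[Q=Z^{\mathsf T}A(G)Z=\begin{bmatrix}0&\sqrt{|S|}&\sqrt{|L|}\\ \sqrt{|S|}&\mu&0\\ \sqrt{|L|}&0&0\end{bmatrix},\]
where the third coordinate is omitted if $L=\emptyset$. With $0$ in place of $\mu$, the non-zero eigenvalues would be $\pm\sqrt{n-1}$. Raising a diagonal entry lowers no eigenvalue, so $s^-(Q)\le n-1$. By Lemma \ref{lem:variational},
\[s^+(G)\ge F_G(ZQ^+Z^{\mathsf T})=s^+(Q)=\tr(Q^2)-s^-(Q)\ge n-1+\mu^2\ge n.\qedhere\]
\end{proof}

The next proof keeps the ingredients of \cite[Section 6]{AKMPZ}, namely a count of walks and interlacing with $2K_2$ and $C_5$. It avoids the cases on the minimum degree.

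\begin{proof}[Proof of Theorem \ref{thm:diam}]
Call a vertex \emph{good} if it lies on a cycle of length $3$ or $4$, and let $g$ be the number of good vertices. Among the walks of length $2$ from a vertex $v$, there are $\deg(v)$ closed ones and at least one to each vertex at distance $2$. This accounts for $n-1$ walks, and there is a further one if $v$ is good. Hence
\begin{equation}\label{eq:walks}
\lambda_1^2\ge\frac{\mathbf 1^{\mathsf T}A(G)^2\mathbf 1}n\ge n-1+\frac gn.
\end{equation}
We may therefore assume that some vertex $v$ is not good. We may also assume that $G$ has no induced $2K_2$, since otherwise $\lambda_2\ge1$ by interlacing, and no dominating vertex, by Proposition \ref{prop:dominating}.

Let $u_1,\ldots,u_k$ be the neighbours of $v$. Then $k\ge2$, as otherwise $u_1$ would be dominating. The $u_i$ are pairwise non-adjacent, and the sets $S_i=N(u_i)\setminus\{v\}$ partition the non-empty set $V(G)\setminus N[v]$. For $i\ne j$, a vertex of $S_i$ is at distance $2$ from $u_j$, so it has a neighbour in $S_j$. In particular, every $S_i$ is non-empty and $G-N[v]$ has an edge.

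Every edge of $G-N[v]$ meets every $S_j$, for otherwise it would induce a $2K_2$ with $vu_j$. Thus $k=2$, and $S_1$ and $S_2$ are independent. Moreover, any $x\in S_1$ and $y\in S_2$ are adjacent, for otherwise $u_1x$ and $u_2y$ would induce a $2K_2$. Since $G\ne C_5$, we may assume $|S_1|\ge2$. Then $n\ge6$, and all vertices other than $v$ and $u_2$ are good, so \eqref{eq:walks} gives $\lambda_1^2\ge n-\frac13$. Finally, $G$ has an induced $C_5$, so $\lambda_2\ge\frac{\sqrt5-1}2$ and $\lambda_2^2>\frac13$.
\end{proof}

\section{Open problems}\label{section:open}

We have not optimized the constant $\frac{13}{72}$. The triangle with one leaf at each vertex has positive eigenvalues $1+\sqrt2$ and $\frac{\sqrt5-1}2$ (twice), so the constant cannot exceed $2\sqrt2-\sqrt5\approx0.592$.

\begin{problem}
Does every connected claw-free graph $G$ with a triangle satisfy $s^+(G)\ge n+2\sqrt2-\sqrt5$?
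\end{problem}

It is conjectured in \cite{AKMPZ} that $s^+(G)\ge n$ for every connected graph with a triangle. Lemma \ref{lem:triangle} does not assume that $G$ is claw-free, but it needs small degrees on the triangle, and the loss $-e_i$ can grow with these degrees. A version of the lemma for arbitrary degrees would be a natural step towards that conjecture.

\begin{thebibliography}{9}

\bibitem{AHL1}
S.~Akbari, F.-T.~Hu, and Y.-Y.~Liu.
\newblock Positive and negative square energies of $2$-connected graphs, 2026.
\newblock arXiv:2609.04069.

\bibitem{AHL2}
S.~Akbari, F.-T.~Hu, and Y.-Y.~Liu.
\newblock Positive square energy of graphs with minimum degree at least two, 2026.
\newblock arXiv:2609.06778.

\bibitem{AKMP}
S.~Akbari, H.~Kumar, B.~Mohar, and S.~Pragada.
\newblock A linear lower bound for the square energy of graphs.
\newblock {\em Electron. J. Combin.}, 32(3):P3.53, 2025.

\bibitem{AKMPZ}
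S.~Akbari, H.~Kumar, B.~Mohar, S.~Pragada, and S.~Zhang.
\newblock Refinement of a conjecture on positive square energy of graphs, 2025.
\newblock arXiv:2506.07264.

\bibitem{EFGW}
C.~Elphick, M.~Farber, F.~Goldberg, and P.~Wocjan.
\newblock Conjectured bounds for the sum of squares of positive eigenvalues of a graph.
\newblock {\em Discrete Math.}, 339(9):2215--2223, 2016.

\bibitem{LTZ}
Y.~Liu, Q.~Tang, and S.~Zhang.
\newblock The positive and negative square-energy conjecture, 2026.
\newblock arXiv:2607.18031.

\bibitem{NZ}
B.~Ning and J.~Zeng.
\newblock A proof of a conjecture on positive and negative square energies of unicyclic graphs, 2026.
\newblock arXiv:2605.24668.

\bibitem{Zhang}
S.~Zhang.
\newblock Extremal values for the square energies of graphs, 2024.
\newblock arXiv:2409.15504.

\end{thebibliography}

\end{document}
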